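\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}

\begin{document}

\title{Difference sets, quadratic forms, and Pell equations}
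\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer form $P$ in $d$ variables is virtually recurrent if for every set $E\subset\ZZ^d$ of positive upper Banach density there is $k\geq 1$ with $P(k\ZZ^d)\subset P(E-E)$. We determine all virtually recurrent quadratic forms, and all those for which $k$ can be chosen in terms of the density alone. We also show that every virtually recurrent binary form is a monomial in two rational linear forms. This answers two recent questions.

In particular, the theorem of Goswami and Liu on the form $xy$ fails for $x^2-2y^2$, even when $k$ may depend on $E$, while Magyar's theorem on distances extends to precisely those definite forms which are isotropic at every prime.
\end{abstract}

\maketitle

\section*{Introduction}

The difference set of a dense subset of $\ZZ^d$ need not contain a subgroup of finite index. After a polynomial is applied, however, it often behaves as if it did. Following Bulinski and Fish \cite{BF}, we call $P\in\ZZ[x_1,\dots,x_d]$ \emph{virtually recurrent} if for every $E\subset\ZZ^d$ with upper Banach density $d^*(E)>0$ there is $k\in\NN$ such that
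$$P(k\ZZ^d)\subset P(E-E).$$
If for each $\delta>0$ a single $k$ serves all $E$ with $d^*(E)\geq\delta$, then $P$ is \emph{uniformly virtually recurrent}.

The first examples were quadratic forms. Magyar \cite{Mag08} proved that for $d\geq5$ the squared distances in $E$ include all large multiples of an integer depending only on the density, so sums of five or more squares are virtually recurrent. Bj\"orklund and Bulinski \cite{BB} obtained virtual recurrence for non-degenerate indefinite forms in at least three variables. Neither method applies in two variables. The case of $xy$, raised by Fish \cite{Fish}, was settled only recently by Goswami and Liu \cite{GL}, who showed that this form is uniformly virtually recurrent.

The problem of classifying uniformly virtually recurrent forms is put forward in \cite[Section 4]{Img}. Question 1 there asks whether the quadratic ones all split off a hyperbolic plane. A short local argument shows that they do.

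\begin{alphatheorem}\label{thm:A}
A quadratic form is uniformly virtually recurrent if and only if it is rationally equivalent to $x_1x_2+Q'(x_3,\dots,x_d)$ for some, possibly zero, rational quadratic form $Q'$.
\end{alphatheorem}

Question 2 of \cite{Img} asks whether every uniformly virtually recurrent binary form is rationally equivalent to a monomial. Local arguments are no longer enough, as the form $xy(x+y)$ illustrates. The answer is again positive, and uniformity turns out to be unnecessary.

\begin{alphatheorem}\label{thm:B}
Every virtually recurrent binary form is rationally equivalent to $cx^ly^m$ for some $c\in\QQ\setminus\{0\}$ and $l,m\geq1$.
\end{alphatheorem}

For quadratic forms the two notions differ, and our main result describes the weaker one. Unused variables play no role (Lemma \ref{lem:similar}), so it suffices to consider non-degenerate forms.

\begin{alphatheorem}\label{thm:C}
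A non-degenerate quadratic form $Q$ in $d$ variables is virtually recurrent if and only if at least one of the following holds:
\begin{enumerate}
\item $Q$ is indefinite and $d\geq3$;
\item $Q$ is isotropic over $\QQ_p$ for every prime $p$.
\end{enumerate}
\end{alphatheorem}

Thus $x^2+y^2+z^2+2w^2$ and $x^2+y^2-3z^2$ are virtually recurrent but not uniformly so, whereas $x^2+y^2+z^2+w^2$ and $x^2-2y^2$ are not virtually recurrent.

The most delicate case of Theorems \ref{thm:B} and \ref{thm:C} is that of Pell equations. Here one needs a single dense set whose differences miss infinitely many level sets, each of which is infinite.

\begin{alphatheorem}\label{thm:D}
Let $\cO$ be the ring of integers of a real quadratic field, with norm $\Nm$. There is a set $E\subset\cO$ with $d^*(E)>0$ such that for every $k\in\NN$ there is $w\in k\cO$ with $\abs{\Nm(x-y)}\neq\abs{\Nm(w)}$ for all $x,y\in E$.
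\end{alphatheorem}

We use units to map $\cO$ into a torus of high dimension so that elements of bounded norm move essentially one coordinate, and then take a vote among the coordinates. The use of Hamming neighbourhoods to combine non-recurrent sets with little loss of density goes back to K\v{r}\'{\i}\v{z} \cite{Kriz}. Periodic orbits which spend most of their time near the origin were used for a related purpose by Badea and Grivaux \cite{BG}.

The new positive part of Theorem \ref{thm:C} is the following extension of Magyar's theorem, which reaches dimension four.

\begin{alphatheorem}\label{thm:E}
Let $Q$ be a positive definite quadratic form in $d$ variables which is isotropic over every $\QQ_p$, and let $\delta>0$. There is $q\in\NN$ such that for each $E\subset\ZZ^d$ with $d^*(E)\geq\delta$ the set $Q(E-E)$ contains all sufficiently large multiples of $q$.
\end{alphatheorem}

We do not settle Question 3 of \cite{Img}, on sums of three cubes. We return to it in Section \ref{sec:end}.

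\section{Definitions}

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$, $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$. For $x\in\RR^d$, we let $\norm{x}$ be the distance from $x$ to $\ZZ^d$ in the supremum norm. The $p$-adic valuation $v_p$ of a vector is the least valuation of its coordinates. The upper Banach density of $E\subset\ZZ^d$ is
$$d^*(E)=\lim_{N\to\infty}\max_{x\in\ZZ^d}N^{-d}\abs{E\cap(x+[0,N)^d)}.$$
We say that $E$ \emph{avoids} $S\subset\ZZ^d$ if $(E-E)\cap S=\emptyset$.

\subsection*{Forms}
A \emph{form} is a non-zero homogeneous polynomial of positive degree with integer coefficients. It is \emph{isotropic} over a field if it has a non-trivial zero there. Its \emph{level sets} are
$$S_P(w)=\set{u\in\ZZ^d}{P(u)=P(w)}.$$
Thus $P$ fails to be virtually recurrent exactly when there is a set $E$ with $d^*(E)>0$ which, for every $k$, avoids $S_P(w)$ for some $w\in k\ZZ^d$.

Forms $P,P'$ are \emph{similar} if $P'(x)=cP(Ax)$ with $A\in\GL_d(\QQ)$ and $c\in\QQ\setminus\{0\}$. Rational equivalence is the case $c=1$.

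\begin{lemma}\label{lem:similar}
Virtual recurrence and uniform virtual recurrence are unaffected by passing to a similar form, and by adding or removing unused variables.
\end{lemma}
\begin{proof}
Let $P'(x)=cP(Ax)$. By homogeneity we may assume that $A$ has integer entries. We have $d^*(AE)=d^*(E)/\abs{\det A}$, and $P(k\ZZ^d)\subset P(AE-AE)$ implies $P'(k\ZZ^d)\subset P'(E-E)$. Since similarity is symmetric, this proves the first claim. For the second, note that neither multiplying $E$ by $\ZZ$ nor projecting it along a coordinate decreases $d^*$.
\end{proof}

\subsection*{Invariant measures}
The sets avoiding a given $S$ form a closed translation invariant subset $\Omega_S$ of $\{0,1\}^{\ZZ^d}$. By Furstenberg's correspondence principle \cite{Fur} and the ergodic theorem, $S$ is avoided by a set with $d^*\geq\delta$ if and only if $\Omega_S$ carries an invariant probability measure $\mu$ with $\mu\set{F}{0\in F}\geq\delta$. We record three standard consequences.

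\begin{lemma}\label{lem:corr}
Let $\delta>0$.
\begin{enumerate}
\item\label{it:union} If each of the sets $S_1\subset S_2\subset\dots$ is avoided by a set with $d^*\geq\delta$, then so is their union.
\item\label{it:slice} If $S\subset\ZZ^r$ and $S\times\{0\}$ is avoided by a subset of $\ZZ^d$ with $d^*\geq\delta$, then $S$ is avoided by a subset of $\ZZ^r$ with $d^*\geq\delta$.
\item\label{it:spec} If $d^*(E)\geq\delta$, then there is a positive measure $\nu$ on $\TT^d$ of mass at most $1$ such that $\nu(\{0\})\geq\delta^2$ and $\int e(\xi\cdot u)\,d\nu(\xi)=0$ for all $u\notin E-E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{it:union}), take a weak limit of the corresponding measures. For (\ref{it:slice}), push $\mu$ forward by intersecting with $\ZZ^r\times\{0\}$. For (\ref{it:spec}), let $S$ be the complement of $E-E$, and take the spectral measure of the indicator function of $\set{F}{0\in F}$.
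\end{proof}

\subsection*{Known cases}
We use the following two results.

\begin{theorem}[Goswami--Liu \cite{GL}]\label{thm:GL}
For each $\delta>0$ there is $K\in\NN$ such that $K\ZZ\subset\set{ab}{(a,b)\in E-E}$ whenever $E\subset\ZZ^2$ and $d^*(E)\geq\delta$.
\end{theorem}

\begin{theorem}[Bj\"orklund--Bulinski \cite{BB}]\label{thm:BB}
Every non-degenerate indefinite quadratic form in at least three variables is virtually recurrent.
\end{theorem}

\section{Local obstructions}

In this section and the next, the sets avoiding level sets come from rotations.

\begin{lemma}\label{lem:bohr}
Let $\theta\in\RR$ and $m\in\NN$. If $\norm{\theta u}\geq1/m$ for all $u\in S$, then $S$ is avoided by a set with $d^*\geq m^{-d}$.
\end{lemma}
\begin{proof}
Divide $\TT^d$ into $m^d$ half-open cubes of side $1/m$, and colour $x\in\ZZ^d$ by the cube containing $\theta x$. Every colour class avoids $S$.
\end{proof}

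\subsection*{Uniform recurrence}

\begin{proposition}\label{prop:local}
A uniformly virtually recurrent form is isotropic over $\RR$ and over every $\QQ_p$.
\end{proposition}
\begin{proof}
Suppose that $P$ is not isotropic over one of these fields, and fix $w\in\ZZ^d\setminus\{0\}$. The solutions of $P(u)=P(w)$ over that field form a compact set $\Sigma$ with $0\notin\Sigma$, and $S_P(kw)\subset k\Sigma$ for all $k\in\NN$.

In the real case, choose $a,b>0$ with $a\leq\max_i\abs{u_i}\leq b$ on $\Sigma$. For $\theta=1/(2bk)$ we have $\norm{\theta u}\geq a/(2b)$ on $S_P(kw)$.

In the $p$-adic case, choose $c\in\NN$ with $\abs{v_p(u)}\leq c$ on $\Sigma$. Let $\theta=t/p^{v_p(k)+c+1}$, where $t$ is any integer coprime to $p$. For $u\in S_P(kw)$, some coordinate of $\theta u$ has exact denominator $p^j$ with $1\leq j\leq2c+1$. Hence
\begin{equation}\label{eq:padic}
\norm{\theta u}\geq p^{-2c-1},\qquad u\in S_P(kw).
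\end{equation}

In both cases the bound is independent of $k$. By Lemma \ref{lem:bohr}, $P$ is not uniformly virtually recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $Q$ is uniformly virtually recurrent, then so is its non-degenerate part, by Lemma \ref{lem:similar}. By Proposition \ref{prop:local} and the Hasse--Minkowski theorem, this part is isotropic over $\QQ$, so it splits off a hyperbolic plane.

Conversely, we may assume that $Q=cx_1x_2+Q'(x_3,\dots,x_d)$ with $c\in\NN$. Theorem \ref{thm:GL} and Lemma \ref{lem:corr}(\ref{it:slice}) show that $Q(E-E)\supset cK\ZZ\supset Q(cK\ZZ^d)$ whenever $d^*(E)\geq\delta$.
\end{proof}

\subsection*{Finite level sets}
When the level sets are finite, one rotation can deal with all $k$ at once. The argument is the one familiar from the study of lacunary sequences (cf.\ \cite{Kat}).

\begin{lemma}\label{lem:nested}
Let $P$ be a form and $\rho>0$. Suppose that for every $k\in\NN$ and every non-empty open interval $I$ there are $w\in k\ZZ^d$ and $\theta\in I$ such that $S_P(w)$ is finite and $\norm{\theta u}>\rho$ for all $u\in S_P(w)$. Then $P$ is not virtually recurrent.
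\end{lemma}
\begin{proof}
The condition on $\theta$ is open. We can therefore choose $w_k\in k\ZZ^d$ and compact intervals $I_1\supset I_2\supset\dots$ of positive length so that $\norm{\theta u}>\rho$ for $\theta\in I_k$ and $u\in S_P(w_k)$. Apply Lemma \ref{lem:bohr} to a point of $\bigcap_kI_k$.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that the level sets of $P$ are finite and that $P$ is not isotropic over some $\QQ_p$. Then $P$ is not virtually recurrent.
\end{corollary}
\begin{proof}
Use \eqref{eq:padic} with $p^jk$ in place of $k$. For large $j$, the permitted values of $\theta$ meet any given open interval.
\end{proof}

\section{Thue equations}

We now treat binary forms with at least three distinct roots in $\mathbb{P}^1(\CC)$. The point is to find level sets whose size is bounded independently of $k$. For cubic forms we rely on the following result, which builds on work of Hooley and Heath-Brown.

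\begin{theorem}[Stewart--Xiao {\cite[Section 2]{SX}}]\label{thm:SX}
Let $G$ be a binary form of degree $n\geq3$ with non-zero discriminant, and let $\operatorname{Aut}G$ be the finite group of those $A\in\GL_2(\QQ)$ which preserve $G$. The number of $w\in\ZZ^2$ with $0<\abs{G(w)}\leq X$ and $S_G(w)\not\subset(\operatorname{Aut}G)w$ is $o(X^{2/n})$.
\end{theorem}

\begin{proposition}\label{prop:thue}
Let $F$ be a binary form with at least three distinct roots. There is $C$ such that for every $k\in\NN$ there is $w\in k\ZZ^2$ with $F(w)\neq0$ and $\abs{S_F(w)}\leq C$.
\end{proposition}
\begin{proof}
Write $F$ as a constant multiple of a power of a form $G$ whose roots have multiplicities $e_1,\dots,e_r$ with $\gcd(e_1,\dots,e_r)=1$. Put $n=\deg G$. It suffices to find, for every $k$, a vector $v\in\ZZ^2$ with $G(v)\neq0$ such that
\begin{equation}\label{eq:thue}
G(u)=\pm G(kv)
\end{equation}
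has at most $C$ solutions $u\in\ZZ^2$. This property passes from $G$ to any similar form $cG(Ax)$: take $A$ with integer entries and replace $k$ by $k\abs{\det A}$.

For $a\neq0$, the curve $G(x,y)=a$ is geometrically irreducible. The map $(x,y)\mapsto(x:y)$ makes its smooth projective model a cyclic cover of $\mathbb{P}^1$ of degree $n$, branched only over the roots of $G$, with $\gcd(n,e_i)$ points over the $i$-th root. Its genus $g$ therefore satisfies
$$2g-2=(r-2)n-\sum_{i=1}^r\gcd(n,e_i)\geq(r-3)n,$$
with equality only if each $e_i$ divides $n$. If $g\geq2$, fix any $v$ with $G(v)\neq0$. Solutions of \eqref{eq:thue} give rational points $u/k$ on two fixed curves, and we are done by Faltings' theorem \cite{Fal}. Otherwise $r=3$ and the $e_i/n$ are unit fractions with sum $1$. This leaves three cases.

\emph{Multiplicities $(1,1,1)$.} There are $\gg_kX^{2/3}$ points $w\in k\ZZ^2$ with $0<\abs{G(w)}\leq X$. By Theorem \ref{thm:SX}, one of them has $\abs{S_G(w)}\leq\abs{\operatorname{Aut}G}$. Since $G(-u)=-G(u)$, we may take $C=2\abs{\operatorname{Aut}G}$.

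\emph{Multiplicities $(2,1,1)$.} The double root is rational, so up to similarity $G=x^2(y^2-Dx^2)$ with $D\in\ZZ\setminus\{0\}$. Take $v=(1,b)$, where $b$ is large and $b^2-D$ is square-free; there are infinitely many such $b$ by \cite{Est}. If $u=(s,t)$ solves \eqref{eq:thue}, then $s^2\mid k^4(b^2-D)$, so $s\mid k^2$. Moreover,
$$(st)^2\mp(k^2b)^2=D(s^4\mp k^4).$$
This bounds $b$ in terms of $k$ and $D$, unless the upper sign occurs and $s=\pm k$. Hence for large $b$ the only solutions are $(\pm k,\pm kb)$.

\emph{Multiplicities $(3,2,1)$.} All roots are rational, so up to similarity $G=x^3y^2(x+y)$. Take $v=(1,\ell-1)$ with $\ell$ a large prime. If $(s,t)$ solves \eqref{eq:thue}, then $\ell$ divides $G(s,t)$ exactly once. Thus $s+t=j\ell$ with $j\neq0$, and
$$s^3j(j\ell-s)^2=\pm k^6(\ell-1)^2.$$
We get $\abs{s}\leq k^2\ell^{2/3}<\ell/2$, whence $\abs{j\ell-s}\geq\ell/2$ and $\abs{s^3j}\leq4k^6$. There are finitely many such pairs $(s,j)$, so for large $\ell$ the displayed equation must be an identity of polynomials in $\ell$. This forces $s=j=\pm k$, leaving two solutions.
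\end{proof}

\begin{corollary}\label{cor:thue}
A binary form with at least three distinct roots is not virtually recurrent.
\end{corollary}
\begin{proof}
We apply Lemma \ref{lem:nested} with $\rho=1/(4C)$. Given $k$ and a bounded interval $I$, use Proposition \ref{prop:thue} with a large multiple of $k$. Then $\abs{F(w)}$ is large, so each $u\in S_F(w)$ has a large coordinate. Hence the set of $\theta\in I$ with $\norm{\theta u}\leq\rho$ has measure at most $3\rho\abs{I}$, and $C$ such sets cannot cover $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Theorem \ref{thm:D}]
Let $F$ be virtually recurrent. By Corollary \ref{cor:thue}, it has at most two distinct roots. It cannot have just one, by Lemma \ref{lem:similar} and Corollary \ref{cor:finite} with $d=1$. If the two roots are rational, we are done. Otherwise $F$ is similar to a power of the norm form of a quadratic field. Imaginary fields are excluded by Corollary \ref{cor:finite}, applied at an inert prime, and real fields by Theorem \ref{thm:D}.
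\end{proof}

\section{Pell equations}

This section is devoted to Theorem \ref{thm:D}. Let $\cO$ be the ring of integers of $\QQ(\sqrt D)\subset\RR$, where $D>1$ is square-free, and denote conjugation by a bar. Fix a unit $\e>1$ of norm $1$. For $n\in\NN$, the set
$$L(n)=\set{u\in\cO}{\abs{\Nm(u)}=n}$$
is a finite union of orbits of $\e^\ZZ$. We embed the field in $\RR^2$ by $u\mapsto(u,\bar u)$, and let $X=\RR^2/\cO$ be the resulting flat torus. For a periodic set $A\subset\cO$, we write $d(A)$ for its density.

\subsection*{Slowly varying functions}
We first construct a function which ignores translations by elements of bounded norm, but records translations by multiples of a suitable integer.

\begin{proposition}\label{prop:slow}
Let $L\subset\cO$ be a finite union of orbits of $\e^\ZZ$, let $m,R\in\NN$ and let $\eta>0$. There are a positive integer $h$ divisible by $R$, a set $B\subset\cO$, and a map $f\colon B\to\cO/m\cO$, such that $B$ and $f$ are periodic modulo $hmD$, $d(B)\geq1-\eta$, and
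$$f(y)-f(x)\equiv t\pmod m$$
whenever $x,y\in B$ and $y-x=u+ht$ with $u\in L\cup\{0\}$ and $t\in\cO$.
\end{proposition}
\begin{proof}
Let $\Gamma=(m\sqrt D)^{-1}\cO/\cO$, a non-trivial finite subgroup of $X$, and define a homomorphism $\kappa\colon\Gamma\to\cO/m\cO$ by $\kappa(t/(m\sqrt D))=t\bmod m$. Tile $X$ by the $\Gamma$-translates of a half-open parallelogram $\Pi$, and give the points of $\Pi+\gamma$ the \emph{label} $\gamma$.

For $M\in\NN$ and $\rho>0$, let $U\subset X^{2M}$ consist of the tuples with two properties:
\begin{itemize}
\item each coordinate is at distance more than $\rho$ from the boundaries of the tiles;
\item some label, called the \emph{winner}, occurs at least three more times than any other.
\end{itemize}
The labels of a random tuple are independent and uniform. By the central limit theorem, the probability that two given labels occur equally often up to an error of $2$ tends to $0$ as $M\to\infty$. We can thus fix $M$, and then $\rho$, so that $U$ has measure greater than $1-\eta$. The boundary of $U$ has measure zero.

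Adding $\gamma\in\Gamma$ to all coordinates preserves $U$ and adds $\gamma$ to the winner. Also, two points of $U$ which are within $\rho$ of each other in all coordinates but one have the same winner.

Let $\theta=\e^g$, where $g$ is a large multiple of the order of $\e$ modulo $RmD$, and put
$$q=\theta^M-\theta^{-M},\qquad h=\frac{q}{m\sqrt D}.$$
Since $\bar q=-q$, the number $h$ is rational. Since $q\in RmD\cO$, it is a positive integer divisible by $R$. Consider the homomorphism
$$\Phi\colon\cO\to X^{2M},\qquad\Phi(x)=\left(\theta^ix/q\right)_{0\leq i<2M}.$$
It vanishes on $q\cO\supset hmD\cO$. We establish three properties of $\Phi$, with implied constants independent of $g$.

\begin{step}\label{step:diag}
For $t\in\cO$, every coordinate of $\Phi(ht)$ equals $t/(m\sqrt D)\in\Gamma$.
\end{step}
This holds because $\theta\equiv1\pmod{m\sqrt D}$.

\begin{step}\label{step:sparse}
If $g$ is large, then for each $u\in L$ all but at most one of the coordinates of $\Phi(u)$ are within $\rho$ of $0$.
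\end{step}
Write $u=\e^j\lambda$, with $\lambda$ in a fixed finite set. Since $\e^{2gM}-1=\theta^Mq$, the $i$-th coordinate of $\Phi(u)$ is represented by $\e^{a_i}\lambda/q$, where
$$a_i\equiv gi+j\pmod{2gM},\qquad -gM<a_i\leq gM.$$
Both this number and its conjugate are $O(\e^{\abs{a_i}-gM})$. The residues $a_i$ are spaced $g$ apart modulo $2gM$, so at most one of them has $\abs{a_i}>gM-g/2$. All other coordinates are $O(\e^{-g/2})$, uniformly in $j$.

\begin{step}\label{step:equi}
The finite group $\Phi(\cO)$ equidistributes in $X^{2M}$ as $g\to\infty$.
\end{step}
The trace pairing identifies the characters of $X$ with the inverse different $\cO^\vee$. Fix a non-zero tuple $(b_i)\in(\cO^\vee)^{2M}$. The corresponding character is trivial on $\Phi(\cO)$ exactly when $c=q^{-1}\sum_ib_i\theta^i$ lies in $\cO^\vee$. For large $g$ we have $c\neq0$, while $c=O(\theta^{M-1})$ and $\bar c=O(\theta^{-M})$. Thus $\Nm(c)\to0$. Norms of non-zero elements of $\cO^\vee$ are bounded away from $0$, so $c\notin\cO^\vee$ for large $g$. The claim follows from Weyl's criterion.

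\medskip
Now put $B=\Phi^{-1}(U)$, and let $f(x)$ be the image under $\kappa$ of the winner of $\Phi(x)$. By Step \ref{step:equi}, $d(B)\geq1-\eta$ for large $g$. Let $x,y,u,t$ be as in the statement. By Step \ref{step:diag}, we have $x+ht\in B$ and $f(x+ht)=f(x)+t$. By Step \ref{step:sparse}, we have $f(y)=f(x+ht)$.
\end{proof}

\subsection*{Adding a level set}
Fix a prime $p$ which is inert in $\cO$; in particular $p\nmid D$. For a positive multiple $m$ of $p$, put
$$Z(m)=\tfrac{m}{p}\cO\setminus m\cO.$$
Call a pair $(A,m)$ \emph{admissible} if $A\subset\cO$ is periodic modulo $m$ and avoids $Z(m)$. The set $Z(m)$ is kept in reserve: each new level set will be sent into it.

\begin{proposition}\label{prop:add}
Let $(A,m)$ be admissible, and suppose that $A$ avoids a finite union $L_0$ of sets $L(n)$. Let $k\in\NN$ and $\eta>0$. There are an admissible pair $(A',m')$ and a non-zero $w\in k\cO$ such that $d(A')\geq(1-\eta)d(A)$ and $A'$ avoids $L_0\cup L(\abs{\Nm(w)})$.
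\end{proposition}
\begin{proof}
Let $a=v_p(k)$. Apply Proposition \ref{prop:slow} with $L=L_0\cup L(k^2)$ and $R=mDp^{a+1}$, and put $m'=hmD$. For $c\in\cO/m\cO$, consider
$$A'=\set{x\in B}{x+f(x)+c\in A\bmod m}.$$
This set is periodic modulo $m'$. Averaging over $c$, we can arrange that $d(A')\geq d(A)d(B)$.

Suppose that $x,y\in A'$ and $y-x=u+ht$, where $u\in L\cup\{0\}$ and $t\in\cO$. As $m\mid h$, we have $(y+f(y))-(x+f(x))\equiv u+t\pmod m$, so $u+t\in A-A$. Consequently,
\begin{equation}\label{eq:avoid}
A'\text{ avoids }\set{u+ht}{u\in L\cup\{0\},\ t\in\cO,\ u+t\in L_0\cup Z(m)}.
\end{equation}
Taking $t=0$ shows that $A'$ avoids $L_0$. Taking $u=0$ shows that $A'$ avoids $hZ(m)$, which contains $Z(m')$ because $p\nmid D$. Thus $(A',m')$ is admissible.

It remains to choose $w$. Consider the integer
$$r=1-h+\frac{hm}{p^{a+1}}.$$
Every prime dividing $m'$ divides both $h$ and $hm/p^{a+1}$, so $r$ is coprime to $m'$. By Dirichlet's theorem for ray classes \cite[Chapter VII]{Neu}, there is a prime element $\pi\in\cO$ with $\pi\equiv r\pmod{m'}$. Then also $\bar\pi\equiv r\pmod{m'}$. Put $w=k\pi$.

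Let $z\in L(\abs{\Nm(w)})$. Since $\pi$ divides $z\bar z$, we have $z=u\pi$ or $z=u\bar\pi$ for some $u\in L(k^2)$. As $p$ is inert, $u=p^au_0$ with $u_0\in\cO\setminus p\cO$. Therefore
$$z\equiv ur=u+h\left(\frac mpu_0-u\right)\pmod{hm}.$$
In other words, $z=u+ht$ with $u+t\equiv(m/p)u_0\pmod m$, so that $u+t\in Z(m)$. By \eqref{eq:avoid}, $z\notin A'-A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Start with the admissible pair $(p\cO,p)$ and $L_0=\emptyset$. Apply Proposition \ref{prop:add} successively for $k=1,2,\dots$, with $\eta=2^{-k-1}$. We obtain $w_k\in k\cO$ such that each finite union of the sets $L(\abs{\Nm(w_k)})$ is avoided by a set of density at least $1/(2p^2)$. Lemma \ref{lem:corr}(\ref{it:union}) completes the proof.
\end{proof}

\section{Definite forms}

We now prove Theorem \ref{thm:E}. For the standard facts about rational quadratic forms used below, see \cite[Chapter IV]{Serre}.

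\subsection*{Reduction to four variables}

\begin{lemma}\label{lem:four}
Let $Q$ be as in Theorem \ref{thm:E}. Then $\QQ^d$ has a four-dimensional subspace on which $Q$ is isotropic over every $\QQ_p$.
\end{lemma}
\begin{proof}
A definite form in at most three variables fails to be isotropic over some $\QQ_p$, by Hilbert reciprocity. So we may assume that $d\geq5$. Diagonalise $Q$ on a five-dimensional subspace $V$, with positive integer coefficients whose product is $\Delta$. By the Hasse--Minkowski theorem, there is $v\in V$ with $Q(v)=\Delta\prod_{p\mid2\Delta}p$. Let $W$ be the orthogonal complement of $v$ in $V$.

If $p\mid2\Delta$, the discriminant of $W$ is not a square in $\QQ_p$, so $W$ is isotropic over $\QQ_p$. If $p\nmid2\Delta$, then $V\otimes\QQ_p$ contains a totally isotropic plane, which meets $W\otimes\QQ_p$ non-trivially.
\end{proof}

\subsection*{Exponential sums}
Let $Q(x)=\frac12x^{T}Ax$ be a positive definite form in four variables, isotropic over every $\QQ_p$, and let $\Delta=\det A$. Put
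$$r(n,\xi)=\sum_{x\in\ZZ^4,\ Q(x)=n}e(\xi\cdot x).$$
We estimate this sum with Kloosterman's form of the circle method (see \cite[Chapter 20]{IK}), as Magyar \cite{Mag07} did for spheres. The singular series can be arbitrarily small, so main terms have to be compared prime by prime. Implied constants depend only on $Q$, and $\varphi$ and $\tau$ denote the totient and divisor functions.

\begin{proposition}\label{prop:exp}
There are $n_0\in\NN$ and $C>0$ such that $r(n,0)>0$ for all large multiples $n$ of $n_0$, and for each $\xi\in\TT^4$ we have
$$\limsup_{n\to\infty,\ n_0\mid n}\frac{\abs{r(n,\xi)}}{r(n,0)}\leq
\begin{cases}C/\varphi(s),&\text{if $\xi$ has finite order $s$},\\0,&\text{otherwise.}\end{cases}$$
\end{proposition}

We begin with the complete sums. For $a$ coprime to $q$, with inverse $a^{-1}$ modulo $q$, and for $\ell\in\ZZ^4$, define
\begin{align*}
G(a,q,\ell)&=q^{-4}\sum_{b\in(\ZZ/q\ZZ)^4}e\left(\frac{aQ(b)+\ell\cdot b}{q}\right),\\
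K(q,\ell,n,m)&=\sum_{a\in(\ZZ/q\ZZ)^\times}G(a,q,\ell)\,e\left(\frac{ma^{-1}-na}{q}\right).
\end{align*}
Squaring and differencing gives $G(a,q,\ell)\ll q^{-2}$. If $q$ is coprime to $2\Delta$, completing the square gives
\begin{equation}\label{eq:gauss}
G(a,q,\ell)=\left(\frac{\Delta}{q}\right)q^{-2}e\left(-\frac{a^{-1}Q^*(\ell)}{q}\right),
\end{equation}
where $Q^*(\ell)=\frac12\ell^TA^{-1}\ell$ is read modulo $q$. In that case $K$ is $\pm q^{-2}$ times a Kloosterman sum.

In general, write $q=q_0q_1$, where $q_1$ is the largest divisor of $q$ coprime to $2\Delta$. The Chinese remainder theorem and Weil's bound give
$$K^*(q,n):=\max_{\ell,m}\abs{K(q,\ell,n,m)}\ll q_0^{-1}\tau(q_1)q_1^{-3/2}\gcd(n,q_1)^{1/2}.$$
Multiplying by $(q/R)^{1/3}\log(2q)$ and summing over all $q_0$ and $q_1$, we obtain for $R\geq1$
\begin{equation}\label{eq:tail}
\sum_{q>R}K^*(q,n)\log(2q)\ll\tau(n)R^{-1/3}.
\end{equation}
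For $\beta\in\QQ^4$ of order $s$ modulo $\ZZ^4$, put
$$\fS(n,\beta)=\sum_{q\equiv0\bmod s}K(q,q\beta,n,0).$$

\begin{lemma}\label{lem:series}
There is $n_0\in\NN$ such that for all positive multiples $n$ of $n_0$ we have $\fS(n,0)\gg1/\log(2n)$, and $\fS(n,\beta)\ll\fS(n,0)/\varphi(s)$ for all $\beta$ of order $s$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, $\fS(n,\beta)=\prod_p\fS_p(n,\beta_p)$, where $\beta_p$ is the $p$-primary part of $\beta$ modulo $\ZZ^4$ and
$$\fS_p(n,\beta_p)=\sum_{i\geq v_p(s)}K(p^i,p^i\beta_p,n,0).$$
The factor $\fS_p(n,0)$ is the usual local density,
$$\fS_p(n,0)=\lim_{i\to\infty}p^{-3i}\abs{\set{b\bmod p^i}{Q(b)\equiv n \bmod p^i}}.$$

Let $p\nmid2\Delta$. By \eqref{eq:gauss}, the term with index $i\geq1$ has modulus at most $(1-1/p)p^{-i}$. Hence $\fS_p(n,0)\geq1-1/p$, and $\abs{\fS_p(n,\beta_p)}\leq p^{-v_p(s)}$ when $p\mid s$. If moreover $p\nmid n$, then evaluating the Ramanujan sums gives $\fS_p(n,0)=1\pm p^{-2}$.

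Let $p\mid2\Delta$. We still have $\fS_p(n,\beta_p)\ll p^{-v_p(s)}$. By isotropy, there are $v,v'\in\ZZ_p^4$ with $Q(xv+yv')=c_pxy$, where $c_p\neq0$. Choose $n_0$ divisible by each $c_p$ in $\ZZ_p$. For $n_0\mid n$, the point $v+(n/c_p)v'$ solves $Q=n$, and the derivative of $Q$ there in the direction $v'$ is $c_p$. Hensel's lemma now gives $\fS_p(n,0)\gg1$, uniformly in $n$.

Multiplying these estimates gives the second claim, as well as $\fS(n,0)\gg\varphi(n)/n$, which implies the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Lift $\xi$ to $\RR^4$. Let $\Theta(\omega)=\sum_{x\in\ZZ^4}e(\omega Q(x)+\xi\cdot x)$, so that $r(n,\xi)$ is the integral of $\Theta(\omega)e(-n\omega)$ over a horizontal unit segment at height $1/n$. Write $z=t+i/n$. Poisson summation gives
$$\Theta\left(\frac aq+z\right)=\sum_{\ell\in\ZZ^4}G(a,q,\ell)\Psi_z\left(\xi-\frac\ell q\right),\qquad
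\Psi_z(y)=-\frac{e(-Q^*(y)/z)}{\sqrt\Delta\,z^2}.$$
For some $c>0$ we have
\begin{equation}\label{eq:psi}
\Psi_z(y)\ll\abs{z}^{-2}\exp\left(-\frac{c\abs{y}^2}{n\abs{z}^2}\right).
\end{equation}

We use the Farey dissection of order $N=\lfloor\sqrt n\rfloor$. The arc around $a/q$ contains the range $\abs t\leq1/(2qN)$ and is contained in $\abs t\leq1/(qN)$. For fixed $q$ and $t$, membership in the arc amounts to $a^{-1}$ lying in an interval modulo $q$. Therefore
$$r(n,\xi)=\sum_{q\leq N}\int_{\abs t\leq1/(qN)}e(-nz)\sum_{\ell\in\ZZ^4}K_t(q,\ell)\Psi_z\left(\xi-\frac\ell q\right)dt,$$
where $K_t(q,\ell)$ is the sum defining $K(q,\ell,n,0)$, restricted to such an interval. It equals $K(q,\ell,n,0)$ when $\abs t\leq1/(2qN)$. It is always $O(1/q)$, and by completion it is also $O(K^*(q,n)\log(2q))$. Throughout the range of integration $nq^2\abs z^2\ll1$, so \eqref{eq:psi} gives $\sum_\ell\abs{\Psi_z(\xi-\ell/q)}\ll\abs z^{-2}$.

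Put $R=n^{1/20}$ and $T=n^{-3/4}$. We discard three parts of the sum.
\begin{itemize}
\item The terms with $q>R$ contribute $O(n\tau(n)R^{-1/3})$, by \eqref{eq:tail} and the identity $\int_\RR\abs z^{-2}dt=\pi n$.
\item For $q\leq R$, the range $\abs t>T$ contributes $O(T^{-1}\log n)$.
\item For $q\leq R$ and $\abs t\leq T$, we have $n\abs z^2\ll n^{-1/2}$. By \eqref{eq:psi}, the terms with $\abs{\xi-\ell/q}>n^{-1/5}$ contribute $O(1)$.
\end{itemize}
For large $n$, the remaining sums $K_t$ are complete. Distinct rational points of order at most $R$ are at least $R^{-2}$ apart, so at most one such point $\beta$ lies within $n^{-1/5}$ of $\xi$. Extending the sum over $q$ to infinity by \eqref{eq:tail}, we arrive at
$$r(n,\xi)=\fS(n,\beta)\int_{\abs t\leq T}e(-nz)\Psi_z(\xi-\beta)\,dt+O(n^{1-1/70}),$$
where the main term is absent if there is no such $\beta$.

The integral is $O(n)$. For $\xi=\beta=0$ it equals $4\pi^2\Delta^{-1/2}n+O(T^{-1})$, by the residue theorem. By Lemma \ref{lem:series}, for large multiples $n$ of $n_0$ we thus have $r(n,0)\gg n\fS(n,0)>0$ and
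$$\frac{\abs{r(n,\xi)}}{r(n,0)}\leq\frac{C}{\varphi(s)}+o(1),$$
where $s$ is the order of $\beta$, and the first term is omitted if $\beta$ does not exist. If $\xi$ is rational, then $\beta=\xi$ for large $n$. If it is not, then $s\to\infty$ along those $n$ for which $\beta$ exists.
\end{proof}

\subsection*{Recurrence}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Lemma \ref{lem:four}, there is an injective homomorphism $\iota\colon\ZZ^4\to\ZZ^d$ such that Proposition \ref{prop:exp} applies to $Q\circ\iota$. Choose $s_0$ so that $C/\varphi(s)<\delta^2/4$ for all $s>s_0$. Let $M=s_0!$, fix an integer $J>4/\delta^2$, and put $q=n_0M^{2J}$. For large multiples $n$ of $q$, define
$$W_n(\xi)=\frac1J\sum_{j=0}^{J-1}\frac{r(n/M^{2j},M^j\xi)}{r(n/M^{2j},0)}.$$
This function is real, and it is a convex combination of the characters $e(\xi\cdot x)$ with $Q(\iota x)=n$.

For any $\xi$, there is at most one $j$ for which the order of $M^j\xi$ lies in $[2,s_0]$. Every other summand either equals $1$ or is eventually smaller than $\delta^2/4$ in modulus. Hence $\liminf_nW_n(\xi)\geq-\delta^2/2$, while $W_n(0)=1$.

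Let $d^*(E)\geq\delta$, and let $\nu$ be as in Lemma \ref{lem:corr}(\ref{it:spec}). By Fatou's lemma,
$$\liminf_{n\to\infty,\ q\mid n}\int_{\TT^d}W_n(\iota^T\xi)\,d\nu(\xi)\geq\delta^2-\delta^2/2>0.$$
The integral vanishes whenever $n\notin Q(E-E)$, so this happens for only finitely many positive multiples $n$ of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Condition (1) is sufficient by Theorem \ref{thm:BB}. Suppose that (2) holds. If $Q$ is indefinite, then it is isotropic over $\QQ$, and Theorem \ref{thm:A} applies. If $Q$ is definite, apply Theorem \ref{thm:E} to $\pm Q$ and take for $k$ a sufficiently large multiple of $q$.

Suppose now that neither condition holds, so that $Q$ is not isotropic over some $\QQ_p$. If $Q$ is definite, then it is not virtually recurrent by Corollary \ref{cor:finite}. Otherwise $d=2$ and $Q$ is similar to the norm form of a real quadratic field, so we conclude by Theorem \ref{thm:D} and Lemma \ref{lem:similar}.
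\end{proof}

\section{Concluding remarks}\label{sec:end}

The form $x^3+y^3+z^3$ is isotropic over $\QQ$, and its level sets are far too poorly understood for the arguments of Sections 3 and 4. The following question therefore remains open.

\begin{question}[{\cite[Question 3]{Img}}]
Is $x^3+y^3+z^3$ uniformly virtually recurrent?
\end{question}

The proofs of Corollaries \ref{cor:finite} and \ref{cor:thue} produce a finite colouring in which every colour class avoids the chosen level sets. The proof of Theorem \ref{thm:D} does not, since points without a clear winner are discarded at each stage.

\begin{question}
Is there a finite colouring of $\ZZ[\sqrt2]$ such that, for every $k$, some norm of a multiple of $k$ is not the norm of a difference of two points of the same colour?
\end{question}

Finally, Step \ref{step:sparse} uses periodic orbits of the unit group which spend almost all their time near the origin. Our construction of such orbits depends on the unit group having rank one.

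\begin{question}
Is the norm form of a totally real cubic field virtually recurrent?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} C. Badea and S. Grivaux, \emph{Around Furstenberg's times $p$, times $q$ conjecture: times $p$-invariant measures with some large Fourier coefficients}, Discrete Anal. (2024).

\bibitem{BB} M. Bj\"orklund and K. Bulinski, \emph{Twisted patterns in large subsets of $\ZZ^N$}, Comment. Math. Helv. \textbf{92} (2017), 621--640.

\bibitem{BF} K. Bulinski and A. Fish, \emph{Twisted recurrence via polynomial walks}, preprint (2017).

\bibitem{Est} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. \textbf{105} (1931), 653--662.

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Fish} A. Fish, \emph{On product of difference sets for sets of positive density}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3449--3453.

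\bibitem{Fur} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{GL} S. Goswami and C. Liu, \emph{A uniform product-difference theorem for dense subsets of $\ZZ^2$}, arXiv:2609.06782 (2026).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem{Kat} Y. Katznelson, \emph{Chromatic numbers of Cayley graphs on $\ZZ$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

\bibitem{Kriz} I. K\v{r}\'{\i}\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Mag07} \'A. Magyar, \emph{On the distribution of lattice points on spheres and level surfaces of polynomials}, J. Number Theory \textbf{122} (2007), 69--83.

\bibitem{Mag08} \'A. Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

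\bibitem{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{Img} \emph{On polynomial images of difference sets of large subsets of $\ZZ^d$}, arXiv:2612.23845 (2026).

\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{SX} C. L. Stewart and S. Y. Xiao, \emph{On the representation of integers by binary forms}, Math. Ann. \textbf{375} (2019), 133--163.

\end{thebibliography}

\end{document}
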